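\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Gradient lines of Gaussian fields and the size of Neumann domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply inequalities of Rice type to the gradient lines of a stationary Gaussian field on $\R^d$. If the paths are $\mathcal C^2$ and the covariance tends to zero, then almost surely no gradient line is unbounded, so that all basins and all Neumann domains are bounded. For isotropic fields, including the random plane wave, a line reaches distance $R$ with probability at most $e^{-cR}$. The exact order of the exponent is $R\log R$ for random waves in dimension $d\ge3$, and $R(\log R)^{3/2}$ for the Bargmann--Fock field. We deduce that percolation on the ridges of the random plane wave has a non-trivial phase transition.
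\end{abstract}

\section{Introduction}

A common way to describe a random landscape $W(x)$, $x\in\R^d$, is to follow its gradient lines, the maximal solutions of
$$\dot\gamma(t)=\nabla W(\gamma(t)),$$
and to sort the points of space according to where their lines begin and end. Here are three constructions of this kind.

\begin{itemize}
\item The \emph{basin} of a critical point consists of the points whose line converges to it. For a relief, the basins of $-W$ are the catchment areas.

\item A \emph{Morse--Smale cell} consists of the lines with two given endpoints. For Laplace eigenfunctions the components of the open cells are called \emph{Neumann domains} \cite{Z,MF,BF}. The standard random model is the random plane wave, whose covariance is $J_0(|x|)$.

\item In the plane, the two lines ascending from a saddle form a \emph{ridge}. The network of ridges plays the role of the lattice in continuum percolation \cite{I}. For the random plane wave it replaces the square lattice in the Bogomolny--Schmit model of nodal domains \cite{BS}; see \cite[Section 4.1]{B}.
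\end{itemize}

All three constructions assume that the lines end. On a compact manifold this is automatic for a Morse function. On $\R^d$ it is not, because a line may climb more and more slowly while it goes to infinity. It is also not enough to treat the line through almost every point, since the ridges have measure zero. The problem is therefore to decide whether \emph{all} lines are bounded, and to find how far they go. We know of no published answer for smooth stationary Gaussian fields. The corresponding question for level lines was studied by Alexander \cite{A}.

The closest earlier work is that of Nazarov, Sodin and Volberg \cite{NSV} on the potential $\log|F(z)|-|z|^2/2$, where $F$ is the Gaussian entire function. They showed that the diameter of a basin has a tail with exponent of order $R(\log R)^{3/2}$. Chatterjee, Peled, Peres and Romik \cite{CPPR} treated the gravitational field of a Poisson process. Our plan for the upper bounds comes from \cite{NSV}: a long line forces the gradient to be small at many places, and a joint Gaussian density makes this unlikely. Both papers also use the near independence of distant regions, which is not available for random waves. We replace it by a bound on the product moments of Kac's counting integral. This bound only requires that most eigenvalues of a covariance matrix are not too small.

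We obtain three results: 1) all gradient lines are bounded, in every dimension, whenever the covariance tends to zero, however slowly; 2) the tails are at least exponentially small for isotropic fields, and we find the order of the exponent for the Bargmann--Fock field and for random waves in dimension $d\ge3$; 3) independent percolation on the ridges has a non-trivial phase transition. For the random plane wave itself, our two bounds on the exponent differ by a factor $\log R$.

Section \ref{s:rice} contains the Rice-type inequalities, and Section \ref{s:end} the proof that the lines end. The tail estimates are in Section \ref{s:tails}. We apply them to basins and Neumann domains in Section \ref{s:cells}, and turn to percolation in Section \ref{s:perc}.

\subsection*{Notation and standing hypotheses}

Throughout, $d\ge2$ and $W$ is a real centered stationary Gaussian field with $\mathcal C^2$ paths. Its covariance $\Gamma(x)=\int e^{i\xi\cdot x}d\mu(\xi)$ satisfies
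$$\Gamma(0)=1,\qquad \Gamma(x)\to0\quad\text{as }|x|\to\infty .$$
The \emph{random wave} has $\mu$ uniform on the unit sphere. The \emph{Bargmann--Fock field} has $\Gamma(x)=e^{-|x|^2/2}$.

The regularity of the paths gives $\int|\xi|^4d\mu<\infty$. The covariance matrix of $\nabla W(x)$ and $\nabla W(y)$ is $-\Gamma''(x-y)$. It is invertible for $x=y$, since otherwise $\Gamma$ would be constant on a straight line through $0$. It tends to zero as $|x-y|\to\infty$, because $\Gamma''$ is uniformly continuous and hence a uniform limit of finite differences of $\Gamma$.

$B(z,r)$ is a closed ball, $B_r=B(0,r)$, and $\lambda_d$ is Lebesgue measure. The positive constants $c,C$ may change from line to line and do not depend on $R$. Our main random variable is
$$D=\sup\{|y|:\ y\text{ lies on a gradient line that meets }B_1\}.$$
It is lower semicontinuous in $W$, hence measurable. $D_z$ denotes the same quantity for $W(z+\cdot)$.

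\section{Rice-type inequalities}\label{s:rice}

We use four standard facts. The first two are in \cite[Chapters 6 and 2]{AW} and the last two in \cite{LS}.

\begin{itemize}
\item \emph{Rice formula.} Let $Z:U\to\R^n$ be a $\mathcal C^1$ Gaussian field on an open set $U\subset\R^n$. Assume that each $Z(x)$ has a density $p_x$ and that almost surely all zeros are non-degenerate. Then the mean number of zeros is $\int_U\E\big(|\det Z'(x)|\,\big|\,Z(x)=0\big)p_x(0)\,dx$.

\item \emph{Borell--Sudakov--Tsirelson inequality.} A bounded separable centered Gaussian process $X$ with variances at most $v$ satisfies $\P(\sup X>\E\sup X+t)\le e^{-t^2/2v}$.

\item \emph{Khatri--\v Sid\'ak inequality.} If $K$ is a closed symmetric convex set and $X$ is a linear functional of $W$, then $\P(W\in K,\,|X|\le a)\ge\P(W\in K)\,\P(|X|\le a)$.

\item \emph{Shift inequality.} If $K$ is a symmetric Borel set and $h$ has Cameron--Martin norm $\|h\|$, then $\P(W-h\in K)\ge e^{-\|h\|^2/2}\,\P(W\in K)$.
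\end{itemize}

Put $S_R=\sup_{B_R}(|W|+\|W''\|)$. Covering $B_R$ by unit balls and using the second fact, we get for $R\ge2$
\begin{equation}\label{sup}
\E S_R\le C\sqrt{\log R},\qquad \P(S_R>\E S_R+t)\le e^{-ct^2}.
\end{equation}

Kac's way of counting the critical points in a set $A$ is based on the volume
$$V_\varepsilon(A)=\lambda_d\{x\in A:\ |\nabla W(x)|\le\varepsilon\}.$$
A non-degenerate critical point contributes about $\varepsilon^d$ to it. A curve on which the gradient is small contributes about $\varepsilon^{d-1}$. We shall gain this extra factor $\varepsilon$ at many places at once. First we recall a form of Bulinskaya's lemma.

\begin{lem}\label{morse}
Almost surely all critical points of $W$ are non-degenerate.
\end{lem}

\emph{Proof.} Let $A$ be an open ball. Since $\E V_\varepsilon(A)\le C\varepsilon^d$, Fatou's lemma gives $\liminf_{\varepsilon\to0}\varepsilon^{-d}V_\varepsilon(A)<\infty$ almost surely. Let $x\in A$ be critical and $T>0$. For small $\varepsilon$ we have $|\nabla W|\le\varepsilon$ on $x+\varepsilon Q_T$, where $Q_T=\{y:|y|\le T,\ |W''(x)y|\le1/2\}$. If $W''(x)$ is singular, then $\lambda_d(Q_T)\to\infty$ as $T\to\infty$, a contradiction. \qed

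A \emph{shell} of width $L$ is a set $A=\{r\le|x-z|\le r+L\}$ with $r\ge L$. Its \emph{slope} is
$$s(A)=\frac1L\int_r^{r+L}\min_{|x-z|=t}|\nabla W(x)|\,dt .$$
If a $\mathcal C^1$ arc $\gamma$ meets both boundary spheres of $A$, then
\begin{equation}\label{cross}
\int_{\gamma\cap A}|\nabla W|\,|dx|\ge L\,s(A).
\end{equation}
We call $A$ \emph{$(\varepsilon,M)$-flat} if $s(A)\le\varepsilon/4$ and $\|W''\|\le M$ on $A$. We write $\Sigma(x_1,\dots,x_m)$ for the $dm\times dm$ covariance matrix of $(\nabla W(x_1),\dots,\nabla W(x_m))$.

\begin{lem}\label{flat}
Let $A_1,\dots,A_m$ be shells of width $L$ and outer radius at most $\rho$. Let $0\le\theta<1$ and $0<\varepsilon\le\min(\sigma,LM)$. Assume that for every choice of $x_p\in A_p$, at least $(d-\theta)m$ eigenvalues of $\Sigma(x_1,\dots,x_m)$ are greater than or equal to $\sigma^2$. Then
\begin{equation}\label{q}
\P\big(\text{all the $A_p$ are $(\varepsilon,M)$-flat}\big)\le q^m,\qquad
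q=C_d\,(\rho M)^{d-1}\sigma^{\theta-d}\varepsilon^{1-\theta},
\end{equation}
where $C_d$ depends only on $d$.
\end{lem}

\emph{Proof.} Let $A$ be flat. For a set of radii $t$ of measure at least $L/2$, the sphere of radius $t$ contains a point where $|\nabla W|\le\varepsilon/2$. On the spherical cap of geodesic radius $\varepsilon/2M\le t/2$ around this point, $|\nabla W|\le\varepsilon$. Hence
\begin{equation}\label{vol}
V_\varepsilon(A)\ge c_dL(\varepsilon/M)^{d-1}.
\end{equation}
Now fix $x_p\in A_p$. Let $Y=(\nabla W(x_p))_{p\le m}$ and let $\kappa_i$ be the eigenvalues of its covariance matrix. Then
$$\P(|Y|^2\le m\varepsilon^2)\le e^{m/2}\,\E e^{-|Y|^2/2\varepsilon^2}
=e^{m/2}\prod_i\Big(1+\frac{\kappa_i}{\varepsilon^2}\Big)^{-1/2}
\le e^{m/2}\Big(\frac\varepsilon\sigma\Big)^{(d-\theta)m}.$$
Integrating over $A_1\times\dots\times A_m$ gives
$$\E\prod_{p=1}^mV_\varepsilon(A_p)\le\big[C_d\,\rho^{d-1}L\,(\varepsilon/\sigma)^{d-\theta}\big]^m .$$
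The result follows from (\ref{vol}) and Markov's inequality. \qed

\section{Termination of the gradient lines}\label{s:end}

\subsection{From a long line to flat shells}

Fix an integer $k\ge1$ and a length $L>0$, and put $\rho=(2k+1)L$. The \emph{target} with center $z$ is the family of shells
$$A_i(z)=\{2iL\le|x-z|\le(2i+1)L\},\qquad i=1,\dots,k.$$
It is flat when all its shells are. Centers are taken in the lattice $\mathcal Z=(L/\sqrt d)\,\Z^d$, which comes within distance $L$ of every point.

Let $R\ge4$ be such that $N=\lfloor R/12\rho\rfloor\ge2$. The \emph{layers}
$$U_a=\{x:\ \big||x|-r_a\big|<3\rho\},\qquad r_a=1+6\rho a,\quad a=1,\dots,N,$$
are disjoint and contained in $B_R$. A target \emph{belongs} to $U_a$ if its center satisfies $||z|-r_a|\le L$. Its shells then lie in $\{||x|-r_a|\le2\rho\}$.

Given $H,M>0$, let $\Omega$ be the event that $|W|\le H$ on $B_R$ and that at most $N/4$ layers contain a point where $\|W''\|>M$. Put
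\begin{equation}\label{eps}
\varepsilon=\frac{32H}{NL}\le768\,(2k+1)\,\frac HR .
\end{equation}

\begin{lem}\label{chain}
On $\Omega\cap\{D>R\}$, at least $N/2$ layers have an $(\varepsilon,M)$-flat target belonging to them.
\end{lem}

\emph{Proof.} Some arc $\gamma\subset B_R$ of a gradient line joins $B_1$ to the sphere $|x|=R$. The integral of $|\nabla W|$ along $\gamma$ is the increment of $W$, so it is at most $2H$.

For each $a$, choose $z_a\in\mathcal Z$ within distance $L$ of a point of $\gamma$ of norm $r_a$. The shells $A_i(z_a)$ are pairwise disjoint and $\gamma$ crosses all of them. By (\ref{cross}), their slopes add up to at most $2H/L$. So at most $8H/L\varepsilon=N/4$ of these slopes exceed $\varepsilon/4$. Discard the corresponding layers, and those where the Hessian is too large. \qed

We say that $x_1,\dots,x_m$ is \emph{$L$-spread} if $|x_p-x_{p'}|\ge L|p-p'|$ for all $p,p'$.

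\begin{prop}\label{main}
Let $1\le n\le N/2$ and $m=kn$. Assume that the eigenvalue condition of Lemma \ref{flat} holds for every $L$-spread sequence of $m$ points, and that $\varepsilon\le\min(\sigma,LM)$. Then, with $q$ as in (\ref{q}),
$$\P(D>R)\le\P(\Omega^c)+\big[(C_dR/L)^d\,q^k\big]^n .$$
\end{prop}

\emph{Proof.} Take $n$ targets belonging to distinct layers, and one point in each of their shells. Number the points by layer, and within a layer by shell. Points in the shells $i\ne i'$ of one target are at distance at least $L|i-i'|$. Points in the layers $a\ne b$ are at distance at least $2\rho|a-b|$, while their numbers differ by at most $2k|a-b|$. So the sequence is $L$-spread.

By Lemma \ref{flat}, the $n$ targets are all flat with probability at most $q^{kn}$. There are at most $(C_dR/L)^{dn}$ choices of centers, and Lemma \ref{chain} concludes. \qed

\subsection{Fields whose covariance tends to zero}

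\begin{theo}\label{t:end}
Under the standing hypotheses, $D$ has finite moments of all orders. Almost surely:
\begin{itemize}
\item every gradient line is bounded and converges to a critical point in each direction of time;
\item every basin and every Morse--Smale cell is bounded;
\item each compact set meets only finitely many basins and cells.
\end{itemize}
\end{theo}

\emph{Proof of the Theorem.} Fix $k$, and let $2\sigma^2$ be the least eigenvalue of $-\Gamma''(0)$. Since $\Gamma''\to0$, we can choose $L$ so that $\Sigma\ge\sigma^2I$ for all $L$-spread sequences of $k$ points. Apply Proposition \ref{main} with $n=1$, $\theta=0$ and $H=M=\log R$. By (\ref{sup}) and (\ref{eps}), for large $R$,
$$\P(D>R)\le e^{-c(\log R)^2}+C_kR^{d-k}(\log R)^{dk}.$$
As $k$ is arbitrary, all moments of $D$ are finite.

Almost surely, then, $D_z<\infty$ for all $z\in d^{-1/2}\Z^d$. Every point is within $1/2$ of this lattice, so every line is bounded and is defined for all times. Its two limit sets are connected, and consist of critical points because $W$ increases strictly along non-constant lines. By Lemma \ref{morse}, each is a single point.

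All lines converging to a given critical point enter one ball $B(z,1)$, so they lie in $B(z,D_z)$. Finally, the endpoints of the lines meeting a compact set lie in a bounded set, which contains finitely many critical points. \qed

We denote by $\pi^+(x)$ and $\pi^-(x)$ the limits of the line through $x$ as $t\to+\infty$ and $t\to-\infty$.

\section{Long gradient lines of isotropic fields}\label{s:tails}

In this section $W$ is isotropic, so $\mu$ is a mixture of uniform measures on spheres. Put $\beta=1/2$ if $d=2$, and $\beta=1$ if $d\ge3$. The Fourier transform of the uniform measure on the unit sphere, and each of its derivatives, is $O(|x|^{-(d-1)/2})$. Hence, for multi-indices with $2\le|\nu|\le4$,
\begin{equation}\label{decay}
|\partial^\nu\Gamma(x)|\le C\int|\xi|^{|\nu|}(1+|\xi||x|)^{-\beta}d\mu(\xi)\le C(1+|x|)^{-\beta}.
\end{equation}

\subsection{Upper bounds}

\begin{theo}\label{t:upper}
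Let $W$ be isotropic. The following bounds hold for all large $R$.
\begin{itemize}
\item[(a)] In every case, $\P(D>R)\le e^{-cR}$.
\item[(b)] If $\|\Gamma''(x)\|=O(|x|^{-b})$ for some $b>1/2$, then $\P(D>R)\le e^{-cR\log R}$.
\item[(c)] If $\mu$ has a density bounded below by $c_0\exp(-C_0|\xi|^\alpha)$, with $\alpha,c_0,C_0>0$, then $\P(D>R)\le\exp\big(-cR(\log R)^{1+1/\alpha}\big)$.
\end{itemize}
\end{theo}

\textbf{Remarks on the hypotheses.}
\begin{itemize}
\item By (\ref{decay}), the condition in (b) always holds if $d\ge3$. In the plane it holds with $b=3/2$ when $\mu$ is uniform on a disc or on an annulus.
\item The Bargmann--Fock field satisfies (c) with $\alpha=2$.
\end{itemize}

\emph{Proof of the Theorem.} Put
$$\eta=\frac1{100d},\quad k=20d,\quad\theta=\frac14,\quad\sigma=R^{-\eta},\quad
H=R^{1/2+\eta},\quad M=R^{(1-\beta)/2+\eta},$$
and $n=\lfloor N/2\rfloor$. The length $L$ is chosen in Step 2. It has order $\log R$, $1$ and $(\log R)^{-1/\alpha}$ in the three cases. In particular $L=R^{o(1)}$ and $N=R^{1+o(1)}$.

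\medskip
\textbf{Step 1.} We bound $\P(\Omega^c)$. Let
$$F=\sum_{a=1}^N\sup_{U_a}\|W''\| .$$
This is the supremum of the Gaussian variables $\sum_a\pm u_a^TW''(y_a)u_a$ over all signs, unit vectors $u_a$ and points $y_a\in U_a$. Since $|y_a-y_{a'}|\ge6\rho(|a-a'|-1)$, (\ref{decay}) bounds their variances by $R^{2-\beta+o(1)}$. Also $\E F\le CN\sqrt{\log R}\le NM/8$.

If more than $N/4$ layers contain a point where $\|W''\|>M$, then $F>NM/4$. This has probability at most
$$\exp\big(-N^2M^2R^{\beta-2-o(1)}\big)=\exp\big(-R^{1+2\eta-o(1)}\big).$$
Applying (\ref{sup}) to the condition on $|W|$, we get $\P(\Omega^c)\le\exp(-R^{1+\eta})$.

\medskip
\textbf{Step 2.} We check the eigenvalue condition for an $L$-spread sequence of $m=kn$ points.

For (a) and (b), write $-\Gamma''(0)=\kappa I$, and put $b=1/2$ in case (a). The diagonal blocks of $\Sigma-\kappa I$ vanish, so its Hilbert--Schmidt norm satisfies
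$$\|\Sigma-\kappa I\|_{HS}^2\le C\,m\,L^{-2b}\sum_{j=1}^mj^{-2b}.$$
The number of eigenvalues of $\Sigma$ below $\kappa/2$ is at most $4\kappa^{-2}\|\Sigma-\kappa I\|^2_{HS}$. Take $L=A\log R$ in case (a) and $L=A$ in case (b), with $A$ a large constant. Then this number is at most $m/4$. Since $\kappa/2\ge\sigma^2$ for large $R$, the condition holds.

For (c) we argue as in Ingham's inequality \cite{In}. Let $\chi\not\equiv0$ be smooth, radial and supported in $B_1$, with $0\le\chi\le1$. Put
$$\Psi(y)=\int\xi\xi^Te^{i\xi\cdot y}\chi(\xi)\,d\xi .$$
Then $\Psi(0)=\psi I$ with $\psi>0$, and $\|\Psi(y)\|\le C|y|^{-2}$. Let $\Lambda=(\eta\log R/C_0)^{1/\alpha}$ and $L=A/\Lambda$. The density of $\mu$ is at least $c_0R^{-\eta}\chi(\xi/\Lambda)$. So for any vectors $v_p\in\R^d$,
\begin{align*}
\Var\Big(\sum_pv_p\cdot\nabla W(x_p)\Big)
&\ge c_0R^{-\eta}\Lambda^{d+2}\sum_{p,p'}v_p^T\Psi\big(\Lambda(x_p-x_{p'})\big)v_{p'}\\
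&\ge c_0R^{-\eta}\Lambda^{d+2}\,(\psi-CA^{-2})\sum_p|v_p|^2 .
\end{align*}
If $A$ is a large constant and $R$ is large, all the eigenvalues exceed $\sigma^2$.

\medskip
\textbf{Step 3.} By (\ref{eps}), $\varepsilon\le CR^{-1/2+\eta}\le\min(\sigma,LM)$. In every dimension, $M^{d-1}\le R^{1/4+(d-1)\eta}$. Therefore
$$q\le R^{1/4-3/8+2d\eta+o(1)}\le R^{-1/10},\qquad (C_dR/L)^dq^k\le R^{-1}.$$
Proposition \ref{main} gives $\P(D>R)\le\exp(-R^{1+\eta})+R^{-n}$. Since $n\ge cR/L$, the three bounds follow. \qed

\subsection{Lower bounds}

We build a long straight ridge and force the field to stay very close to it. Combining a shift with a small ball estimate in this way is usual in persistence problems; see \cite{FFN}.

\begin{theo}\label{t:lower}
Let $W$ be isotropic. The following bounds hold for all large $R$.
\begin{itemize}
\item[(a)] If $\mu$ has compact support, then $\P(|\pi^+(0)|>R)\ge e^{-CR\log R}$.
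\item[(b)] If $\int\exp(c_0|\xi|^\alpha)d\mu<\infty$, with $\alpha,c_0>0$, then
$$\P(|\pi^+(0)|>R)\ge\exp\big(-CR(\log R)^{1+1/\alpha}\big).$$
\end{itemize}
\end{theo}

\emph{Proof of the Theorem.} All spectral moments are finite, so the paths are smooth. Write $x=(t,y)$ and $\xi=(\xi_1,\xi')$ in $\R\times\R^{d-1}$, and let $J=[0,4R]\times\{0\}$.

\medskip
\textbf{Step 1.} Fix $0<a_0<a_1$ with $\mu(a_0\le|\xi|\le a_1)>0$, and put
$$S=\Big\{a_0\le|\xi|\le a_1,\ |\xi_1|\le\frac1{3R}\Big\},\qquad
h(t,y)=\int_S\cos\big(\xi_1(t-3R)+\xi'\cdot y\big)\,d\mu(\xi).$$
The squared Cameron--Martin norm of $h$ is $\mu(S)\le1$. Its derivatives of order at most $3$ are bounded uniformly in $R$.

By isotropy, the part of $S$ where $|\xi_1|\ge1/6R$ has measure at least $c/R$. The restriction of $\mu$ to $S$ is invariant under orthogonal maps of $\xi'$, and $|\xi'|\ge a_0/2$ on $S$. On $J$ the argument of the cosine is at most $1$ in absolute value. Differentiating under the integral sign, we find that on $J$
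$$\nabla_yh=0,\qquad h_{yy}\le-cR^{-1}I,$$
$$h_t\ge cR^{-2}\ \text{ for }t\le2R,\qquad h_t\le-cR^{-2}\ \text{ for }t=4R .$$

\medskip
\textbf{Step 2.} Let $K$ be the symmetric set of functions $u$ such that
$$|\partial^\nu u|\le R^{-10}\ \text{ on }J\quad(|\nu|\le2),\qquad
|\partial^\nu u|\le R\ \text{ on }B_{5R}\quad(|\nu|\le3).$$
Suppose that $W-h\in K$, and consider the cylinder $0\le t\le4R$, $|y|\le r=R^{-4}$. In it, $W_t(t,y)=h_t(t,0)+O(R^{-3})$. So $W_t>0$ for $t\le2R$, and $W_t<0$ for $t=4R$. On the lateral boundary, Taylor's formula gives
$$y\cdot\nabla_yW\le CR^{-10}r-cR^{-1}r^2+CRr^3<0 .$$
The line issued from the origin therefore stays in the cylinder, which has no critical point with $t\le2R$. Hence $|\pi^+(0)|>2R$. By the shift inequality,
\begin{equation}\label{shift}
\P(|\pi^+(0)|>R)\ge e^{-1/2}\,\P(W\in K).
\end{equation}

\medskip
\textbf{Step 3.} Choose $\Lambda\ge1$ with $\int_{|\xi|>\Lambda}|\xi|^6d\mu\le R^{-30}$. We can take $\Lambda$ constant in case (a), and of order $(\log R)^{1/\alpha}$ in case (b).

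Let $\phi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Poisson's formula gives
\begin{equation}\label{poisson}
e^{i\omega t}=\sum_{j\in\Z}e^{i\omega j/\Lambda}\phi(\Lambda t-j)\qquad\text{for }|\omega|\le\Lambda .
\end{equation}
For $|\nu|\le2$, put $X_\nu(t)=\partial^\nu W(t,0)$ and
$$Y_\nu(t)=X_\nu(t)-\sum_{|j|\le8\Lambda R}X_\nu(j/\Lambda)\,\phi(\Lambda t-j).$$
For $0\le t\le4R$, write $\E Y_\nu(t)^2+\E Y_\nu'(t)^2$ as an integral with respect to $\mu$. Where $|\xi|\le\Lambda$, the integrand is smaller than any negative power of $R$, by (\ref{poisson}) and the decay of $\phi$. Where $|\xi|>\Lambda$, it is at most $C|\xi|^6$. So the integral is $O(R^{-30})$, and Sobolev's inequality gives
$$\E\sup_{[0,4R]}Y_\nu^2\le CR^{-29}.$$

Consider the event that $|Y_\nu|\le R^{-11}$ on $[0,4R]$ for $|\nu|\le2$, and $|\partial^\nu W|\le R$ on $B_{5R}$ for $|\nu|\le3$. It is symmetric and convex. Its probability is at least $1/2$, by Markov's inequality and the analogue of (\ref{sup}) for the derivatives of order at most $3$.

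Intersect it with the $O(\Lambda R)$ events $|X_\nu(j/\Lambda)|\le R^{-11}$, $|j|\le8\Lambda R$, each of probability at least $cR^{-11}$. Since $\sum_j|\phi(s-j)|$ is bounded in $s$, the intersection implies $W\in K$. The Khatri--\v Sid\'ak inequality now gives $\P(W\in K)\ge e^{-C\Lambda R\log R}$, and (\ref{shift}) concludes. \qed

\section{Application to basins and Neumann domains}\label{s:cells}

The basin and the Morse--Smale cell of the origin are
$$\mathcal B=\{x:\pi^+(x)=\pi^+(0)\},\qquad
\mathcal N=\{x\in\mathcal B:\pi^-(x)=\pi^-(0)\}.$$

\begin{cor}
Let $X$ be any of the variables $|\pi^+(0)|$, $\diam\mathcal N$, $\diam\mathcal B$, $D$. Put $I(R)=-\log\P(X>R)$. For all large $R$:
\begin{itemize}
\item for the random plane wave, $cR\le I(R)\le CR\log R$;
\item for the random wave in dimension $d\ge3$, and for every isotropic field with compact spectrum in such a dimension,
$$cR\log R\le I(R)\le CR\log R;$$
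\item for the Bargmann--Fock field in any dimension $d\ge2$,
$$cR(\log R)^{3/2}\le I(R)\le CR(\log R)^{3/2}.$$
\end{itemize}
\end{cor}

\emph{Proof.} Each $X$ is at least $|\pi^+(0)|$, so Theorem \ref{t:lower} gives the upper bounds on $I(R)$.

Suppose that $D_z\le R$ for all $z\in d^{-1/2}\Z^d\cap B_{R+1}$. Then $|\pi^+(0)|\le R$, and one of these points $z$ is within $1/2$ of $\pi^+(0)$. It follows that $\mathcal N\subset\mathcal B\subset B(z,R)$. Thus $\P(\diam\mathcal B>2R)\le CR^d\,\P(D>R)$, and Theorem \ref{t:upper} applies. \qed

The same bounds hold for the connected component of the origin in $\mathcal N$, since it contains the line through the origin.

Notice that in the last two cases the distance to the summit has the same exponent as the diameter of the basin. This differs from the model of \cite{NSV}, where the distance to the sink has an exponent of order $R^{8/5}$.

\section{Application to percolation on the ridges}\label{s:perc}

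Now let $d=2$. We assume that $W$ is isotropic and that
\begin{equation}\label{decay2}
|\partial^\nu\Gamma(x)|\le C(1+|x|)^{-1/2}\qquad(|\nu|\le4).
\end{equation}
This holds for the random plane wave and for the Bargmann--Fock field.

The \emph{ridge} of a saddle is the closure of the two lines ascending from it. By Theorem \ref{t:end}, the ridges form a locally finite family of compact curves. Given $W$, keep each ridge independently with probability $p$. Let $\mathcal R_p$ be the union of the kept ridges and of all the local maxima.

\begin{theo}\label{t:perc}
There is $p_0>0$ with the following properties. If $p<p_0$, then almost surely all components of $\mathcal R_p$ are bounded. If $p>1-p_0$, then almost surely $\mathcal R_p$ has an unbounded component.
\end{theo}

\textbf{Remark.} The symmetry $W\mapsto-W$ suggests that the threshold is $1/2$. We do not prove this.

\medskip
\emph{Proof of the Theorem.} Call a saddle \emph{exceptional} if its ridge is kept (when $p<1/2$) or removed (when $p>1/2$). Fix $k=4$, and then $L$ so large that $\Sigma\ge\frac34\kappa I$ for all $L$-spread sequences of four points, where $\kappa I=-\Gamma''(0)$. Let $R$ be large, put $H=M=R^{1/10}$, and define $\varepsilon$ by (\ref{eps}) with $R/2$ in place of $R$.

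A site $z\in R\Z^2$ is \emph{bad} if one of the following holds, and \emph{good} otherwise:
\begin{itemize}
\item[(1)] $|W|+\|W''\|$ exceeds $R^{1/10}$ somewhere in $B(z,20R)$;
\item[(2)] some target with center in $\mathcal Z\cap B(z,11R)$ is $(\varepsilon,M)$-flat;
\item[(3)] the interior of $B(z,20R)$ contains more than $R^3$ critical points;
\item[(4)] it contains at most $R^3$ critical points, one of which is an exceptional saddle.
\end{itemize}
If $z$ is good, every line meeting $B(z,10R)$ has diameter at most $R$. To see this, apply Lemma \ref{chain} with radius $R/2$, centering the layers at a point of the line in $B(z,10R)$.

\medskip
\textbf{Step 1.} Let $z_1,\dots,z_m$ be sites at mutual distances at least $100R$, such that
\begin{equation}\label{sparse}
\sum_{a'\ne a}|z_a-z_{a'}|^{-1/2}\le R^{-1/2}\qquad\text{for every }a.
\end{equation}
We show that, for each of the four reasons, the probability that it holds at all $m$ sites is at most $\delta^m$. Here $\delta$ is independent of the sites and of $m$, and is as small as we wish if $R$ is large and then $\min(p,1-p)$ is small.

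For (1), consider the sum of the $m$ suprema. Its mean is at most $Cm\sqrt{\log R}$. By (\ref{decay2}) and (\ref{sparse}), it is a supremum of Gaussian variables of variance at most $Cm$. So we may take $\delta=\exp(-cR^{1/5})$.

For (2), fix the $m$ targets and one point in each shell. By (\ref{decay2}) and (\ref{sparse}), the covariances between different targets form a matrix of norm $O(R^{-1/2})$. Hence $\Sigma\ge\frac12\kappa I$. Lemma \ref{flat} applies with $\theta=0$ and $q\le CR^{-4/5}$. Summing over the centers, we may take $\delta=CR^{2-16/5}$.

For (3), apply the Rice formula to $(x_a)_a\mapsto(\nabla W(x_a))_a$ on the product of the $m$ open balls. Its number of zeros is the product of the $m$ numbers of critical points. As before $\Sigma\ge\frac12\kappa I$, so the density is at most $C^m$. Under the conditioning, the vector $Y$ of all Hessian entries is centered, and its covariance is at most the unconditional one, hence at most $CI$. Therefore
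$$\E\prod_a|\det W''(x_a)|\le\E\big(|Y|^2/m\big)^m\le C^m$$
under the conditional law. The mean of the product is thus at most $(CR^2)^m$, and Markov's inequality gives $\delta=C/R$.

For (4), independence given $W$ yields $\delta=\min(p,1-p)R^3$.

\medskip
\textbf{Step 2.} We use a binary tree of scales, as in R\'ath \cite{R}. Attach to each site the closed square of side $R$ centered at it, and call two sites adjacent if their squares meet. Let $\ell_j=100^{j+1}R$. For $x\in\ell_j\Z^2$, let $E_j(x)$ be the event that a path of bad sites joins $B(x,\ell_j)$ to the complement of $B(x,2\ell_j)$.

For $j\ge1$, this event implies $E_{j-1}(x')\cap E_{j-1}(x'')$, where $x'$ and $x''$ lie within $\ell_{j-1}$ of the circles of radii $1.2\,\ell_j$ and $1.8\,\ell_j$ around $x$. The number of choices is bounded by an absolute constant. Iterating, we obtain $2^j$ bad sites in $B(x,2\ell_j)$. They form one of at most $C_1^{2^j}$ possible sets, with $C_1$ absolute.

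For a given site, the $2^{i-1}$ sites that separate from it at level $i$ are at distance at least $\ell_i/2$. So (\ref{sparse}) holds. At least a quarter of the sites are bad for the same reason. For small enough $\delta$, Step 1 gives
$$\P(E_j(x))\le4\,(2C_1)^{2^j}\delta^{2^j/4}\le2^{-2^j}.$$
By the Borel--Cantelli lemma, only finitely many events $E_j(x)$ with $|x|\le10^4\ell_j$ occur. Given $T$, choose $j$ with $10\ell_j\le T<1000\ell_j$. We obtain, almost surely:

\begin{itemize}
\item[$(*)$] for all large $T$, every connected subset of $B_T$ of diameter at least $T/2$ meets the square of a good site.
\end{itemize}

\medskip
\textbf{Step 3.} If $z$ is good, a ridge meeting $B(z,9R)$ comes from a saddle in $B(z,11R)$, which is not exceptional.

For small $p$, no kept ridge therefore meets a good square. By $(*)$, $\mathcal R_p$ has no unbounded component.

For $p$ close to $1$, the sets $\mathcal R_p$ and $\mathcal R_1$ agree on $B(z,9R)$ whenever $z$ is good. Suppose that all components of $\mathcal R_p$ are bounded. By local finiteness, the union of a disc $B_r$ and of the components that meet it is compact, and lies at positive distance from the rest of $\mathcal R_p$. So $B_r$ is surrounded by a closed curve avoiding $\mathcal R_p$.

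For large $r$, $(*)$ shows that this curve meets the square of a good site $z$. It then contains an arc of diameter at least $8R$ in $B(z,9R)\setminus\mathcal R_1$. The complement of $\mathcal R_1$ is the disjoint union of the open sets $\{\pi^-=a\}$, where $a$ runs over the local minima. So the arc lies in one of them. Since $z$ is good, all its points are within distance $R$ of $a$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{A} K. S. Alexander, Boundedness of level lines for two-dimensional random fields. \emph{Ann. Probab.} 24 (1996), 1653--1674.

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{BF} R. Band and D. Fajman, Topological properties of Neumann domains. \emph{Ann. Henri Poincar\'e} 17 (2016), 2379--2407.

\bibitem{B} D. Beliaev, Smooth Gaussian fields and percolation. \emph{Probab. Surveys} 20 (2023), 897--937. Section numbers refer to arXiv:2207.13448.

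\bibitem{BS} E. Bogomolny and C. Schmit, Percolation model for nodal domains of chaotic wave functions. \emph{Phys. Rev. Lett.} 88 (2002), 114102.

\bibitem{CPPR} S. Chatterjee, R. Peled, Y. Peres and D. Romik, Gravitational allocation to Poisson points. \emph{Ann. of Math.} 172 (2010), 617--671.

\bibitem{FFN} N. Feldheim, O. Feldheim and S. Nitzan, Persistence of Gaussian stationary processes: a spectral perspective. \emph{Ann. Probab.} 49 (2021), 1067--1096.

\bibitem{In} A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.} 41 (1936), 367--379.

\bibitem{I} M. B. Isichenko, Percolation, statistical topography, and transport in random media. \emph{Rev. Mod. Phys.} 64 (1992), 961--1043.

\bibitem{LS} W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications. \emph{Handbook of Statistics} 19 (2001), 533--597.

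\bibitem{MF} R. B. McDonald and S. A. Fulling, Neumann nodal domains. \emph{Phil. Trans. R. Soc. A} 372 (2014), 20120505.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, Transportation to random zeroes by the gradient flow. \emph{Geom. Funct. Anal.} 17 (2007), 887--935.

\bibitem{R} B. R\'ath, A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015), no. 3.

\bibitem{Z} S. Zelditch, Eigenfunctions and nodal sets. \emph{Surveys in Differential Geometry} 18 (2013), 237--308.

\end{thebibliography}
\end{document}
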